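\documentclass[11pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\Pb{\mathbb{P}}
\def\eu{\mathrm{e}}

\title{Spanning subhypergraphs by induction on the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Alon, Haxell, Milojevi\'c and Verstra\"ete proved that for $r\geq 3$ and $1\leq k\leq d$, a $d$-regular $r$-uniform hypergraph has a spanning subhypergraph with degrees between $k$ and $k+2r-4$. We give a short proof by induction on $r$, in which Hall's theorem is used to remove one vertex from all fractional edges at once. We also obtain their logarithmic bound for shallow edge covers from a single application of the lopsided local lemma.
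\end{abstract}

\section{Introduction}

A regular graph need not have a $k$-regular spanning subgraph, but it always comes close. By a theorem of Tutte \cite{Tutte78}, if $1\leq k\leq d$, then one can select edges of a $d$-regular graph so that each vertex is covered $k$ or $k+1$ times. Alon, Haxell, Milojevi\'c and Verstra\"ete \cite{AHMV} recently showed that for triple systems, one more value is enough.

\begin{theorem}[\cite{AHMV}]\label{thm:three}
For all integers $1\leq k\leq d$, each $d$-regular $3$-uniform hypergraph has a spanning subhypergraph whose degrees lie in $\{k,k+1,k+2\}$.
\end{theorem}

The third value is needed. If $s$ lines of the Fano plane covered every point once or twice, then exactly $\binom s2$ points would be covered twice. This gives $3s=7+\binom s2$, which has no real solution.

For general uniformity, let $g(r)$ be the least $t$ such that, whenever $1\leq k\leq d$, each $d$-regular $r$-uniform hypergraph has a spanning subhypergraph with degrees in $\{k,\dots,k+t-1\}$. Theorem~\ref{thm:three} is the case $r=3$ of the following upper bound, and our main purpose is to give a simpler proof of that bound.

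\begin{theorem}[\cite{AHMV}]\label{thm:general}
If $r\geq 3$, then $\lfloor\sqrt{r/2}\rfloor\leq g(r)\leq 2r-3$.
\end{theorem}

The proof in \cite{AHMV} runs the floating-variables process of Beck and Fiala \cite{BeckFiala81}. It keeps track of active and fixed edges and of safe and unsafe vertices, bounds the error at a vertex at the moment it becomes safe, identifies the hypergraph on which the process stops, and rounds that hypergraph by a second rule with its own error bound.

We replace this process by one extremal choice for each rank, so two in all for Theorem~\ref{thm:three}. No vertex constraint is ever dropped, and the only error estimate in the induction step is that losing one edge changes a degree by at most one. The tools are Hall's theorem and the fact that an underdetermined homogeneous linear system has a nonzero solution. We do not assume Tutte's theorem; it comes out as the base of the induction.

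When $k=1$, far fewer values suffice. The following statement is proved in \cite{AHMV} with $100$ in place of $32$. All logarithms are natural.

\begin{theorem}\label{thm:log}
For $r\geq 2$ and $d\geq 1$, each $d$-regular $r$-uniform hypergraph has a spanning subhypergraph whose degrees lie between $1$ and $32\log r$.
\end{theorem}

The original argument first uses Theorem~\ref{thm:general} to bring the degrees down to $O(r)$, and then applies the local lemma. We show that the first stage can be omitted. With suitable bad events, the condition of the lopsided local lemma does not involve $d$ at all.

\subsection{Related work}

Several ingredients of our proof of Theorem~\ref{thm:general} are old. Perturbing fractional weights along a linear dependence is also the basic step of \cite{BeckFiala81}, and the value $2r-3$ appears in the refinement of the Beck--Fiala theorem by Bednarchak and Helm \cite{BednarchakHelm97}. Finding a matching in the fractional part of an extreme point is the idea behind the rounding theorem of Lenstra, Shmoys and Tardos \cite{LST90}. Hall's theorem was used to shrink the edges of a sparse hypergraph by Alon et al.\ \cite{ABB09}, for the faces of a plane graph, and more generally by Bollob\'as, Pritchard, Rothvo\ss{} and Scott \cite[Section 2.1]{BPRS}. The base of our induction is a known consequence of Lov\'asz's factor theorem \cite{Lovasz70}; see also \cite{Anstee90}. What seems to be new is the combination of these ideas into an induction on the rank.

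As observed in \cite{AHMV}, the proof of the Koml\'os conjecture by Guo, Fang and Lu \cite{GFL26} (see also \cite{KL26}) yields $g(r)=O(\sqrt r)$. This is stronger for large $r$, but the constant is too large to give Theorem~\ref{thm:three}.

The subhypergraphs in Theorem~\ref{thm:log} are the \emph{shallow hitting edge sets} of Planken and Ueckerdt \cite{PlankenUeckerdt23}, who showed that the order $\log r$ cannot be improved. They also obtained an $O(\log r)$ bound for hypergraphs of girth at least four, by applying the lopsided local lemma to a two-step random experiment. From them we take the idea of using one bad event for each star of a given size.

\subsection{Further questions}

Two problems from \cite{AHMV} are not settled by our argument. The first is the conjecture that the degrees $\{1,2\}$ suffice in regular tripartite $3$-uniform hypergraphs. The second is whether the degrees $\{1,2,3\}$ suffice in regular $4$-uniform hypergraphs. Our induction works with an arbitrary system of distinct representatives, and it would be interesting to know whether a careful choice can help with either problem.

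\medskip
\noindent
\textbf{Paper organization.} Section~\ref{sec:proofs} begins with the upper bound in Theorem~\ref{thm:general}, which contains Theorem~\ref{thm:three}. It continues with the lower bound and ends with Theorem~\ref{thm:log}. The three proofs are independent of each other.

\section{Proofs of Theorems~\ref{thm:general} and~\ref{thm:log}}\label{sec:proofs}

We first describe the idea for $r=3$. Weight the edges so that the total weight at each vertex is $k+1$. In an extremal such weighting, the edges of weight other than $0$ and $1$ have distinct representatives. Deleting from each of these edges its representative turns them into a graph. Every vertex has lost at most one edge, so the weighted degrees now lie between $k$ and $k+1$, and weights on a graph can be rounded without leaving this interval. Putting the representatives back adds at most one to each degree, which gives $k$, $k+1$ or $k+2$.

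All hypergraphs are finite and may have repeated or empty edges. For a real vector $x$ indexed by $E(\cH)$, write $\deg_x v=\sum_{e\ni v}x_e$. Given integers $a\leq b$, an \emph{$[a,b]$-weighting} of $\cH$ is a vector $x\in[0,1]^{E(\cH)}$ with $a\leq \deg_x v\leq b$ for every vertex $v$. An edge $e$ is \emph{fractional} if $0<x_e<1$, and a vertex $v$ is \emph{tight} if $\deg_x v\in\{a,b\}$. Recall Hall's theorem \cite{Hall35}: a finite family of sets has distinct representatives provided that, for each $j$, any $j$ of the sets have at least $j$ elements in their union.

\begin{lemma}\label{lemma:representatives}
Any $[a,b]$-weighting can be changed, on its fractional edges only, into an $[a,b]$-weighting whose fractional edges $e$ have distinct tight representatives $v_e\in e$.
\end{lemma}
\begin{proof}
The $[a,b]$-weightings that agree with the given one on its nonfractional edges form a nonempty compact set $P$. Choose $x\in P$ of maximum Euclidean norm. If $x$ has no such representatives, then by Hall's theorem some set $F$ of its fractional edges covers fewer than $|F|$ tight vertices. There is then a nonzero vector $y$, supported on $F$, with $\deg_y v=0$ for all tight $v$, since this system has more unknowns than nontrivial equations. For small $\varepsilon>0$, both $x+\varepsilon y$ and $x-\varepsilon y$ lie in $P$. One of them has larger norm than $x$, a contradiction.
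\end{proof}

\begin{proposition}\label{prop:rounding}
Let $r\geq 2$ and $a\leq b$ be integers, with $a<b$ if $r=2$. Suppose that $\cH$ has an $[a,b]$-weighting $x$ in which each fractional edge has at most $r$ vertices. Then $\cH$ has a spanning subhypergraph with all degrees in $[a-r+2,\,b+r-2]$.
\end{proposition}
\begin{proof}
We use induction on $r$. By Lemma~\ref{lemma:representatives}, we may assume that the fractional edges $e$ have distinct tight representatives $v_e$.

Let $r=2$, and let $m$ be the number of fractional edges. Each of the $m$ representatives has integer weighted degree, so it lies in at least two fractional edges. These edges have at most $2m$ ends in total. Hence each representative lies in exactly two of them, of total weight $1$, and no other vertex lies in any. Round $x_e$ up to $1$ if $\deg_x v_e=a$, and down to $0$ if $\deg_x v_e=b$. However the other fractional edge at $v_e$ is rounded, $v_e$ ends with degree $a$ or $a+1$ in the first case, and $b-1$ or $b$ in the second. As $a<b$, the edges of weight $1$ form the required subhypergraph.

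Let $r\geq 3$. Replace each fractional edge $e$ by $e\setminus\{v_e\}$, keeping its weight. Each vertex loses at most one edge, so we obtain an $[a-1,b]$-weighting whose fractional edges have at most $r-1$ vertices. By induction, the new hypergraph has a spanning subhypergraph with degrees in $[a-r+2,\,b+r-3]$. Restoring the vertices $v_e$ to their edges raises each degree by $0$ or $1$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:general}]
Let $\cH$ be $d$-regular and $r$-uniform, let $1\leq k\leq d$, and put $c=k+r-2$. If $d\leq c$, take all of $\cH$. Otherwise, give every edge weight $c/d$. Proposition~\ref{prop:rounding} with $a=b=c$ gives a spanning subhypergraph with degrees in $[k,\,k+2r-4]$.
\end{proof}

Tutte's theorem follows in the same way, from the weights $k/d$ with $r=2$, $a=k$ and $b=k+1$. The proposition also covers the extensions noted in \cite{AHMV}, to edges of size less than $r$ and to irregular hypergraphs with a suitable weighting. Moreover, the proof is algorithmic. Any extreme point of $P$ works in Lemma~\ref{lemma:representatives}, so it is enough to solve $r-1$ linear programs and $r-1$ bipartite matching problems.

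\medskip

We turn to the lower bound. As in \cite{AHMV}, it comes from the discrepancy of a finite plane. We include the standard second moment computation (see \cite{BeckSos95}), so that the proof of Theorem~\ref{thm:general} is complete.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:general}]
Let $q$ be the power of two with $r/2\leq q<r$. Form a list of $r$ directions of the affine plane $\mathbb F_q^2$ in which each of the $q+1$ directions appears at least once. The vertices of $\cH$ are the pairs $(i,\ell)$, where $\ell$ is a line in the $i$th direction. Each point $p$ gives the edge $\{(i,\ell):p\in\ell\}$. Then $\cH$ is $r$-uniform and $q$-regular.

Given a spanning subhypergraph $\cC$, put $\chi(p)=1$ if the edge of $p$ is in $\cC$, and $\chi(p)=-1$ otherwise. Each point is on $q+1$ lines and two distinct points are on exactly one, so
\[
\sum_\ell\Big(\sum_{p\in\ell}\chi(p)\Big)^2=q^3+\Big(\sum_p\chi(p)\Big)^2>(q-1)(q^2+q).
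\]
One of the $q^2+q$ integer terms on the left is therefore at least $q$. That is, some vertex $v$ has $|2\deg_\cC v-q|\geq\sqrt q$.

Now let $1\leq t<\sqrt q$ and $k=q/2-\lfloor (t-1)/2\rfloor$, so that $1\leq k\leq q$. Every $j\in\{k,\dots,k+t-1\}$ satisfies $|2j-q|\leq t<\sqrt q$, so no $\cC$ has all its degrees in this set. Thus $g(r)\geq\sqrt q\geq\sqrt{r/2}$.
\end{proof}

It remains to prove Theorem~\ref{thm:log}. We use the lopsided local lemma of Erd\H{o}s and Spencer \cite{ErdosSpencer91}, in the following special case of \cite[Theorem 6.1]{MoserTardos10}. Say that two events \emph{conflict} if they cannot occur together.

\begin{lemma}\label{lemma:local}
Let $C$ be a random subset of a finite set, with elements chosen independently. Let $\cB$ be a finite family of events, each of the form $\{T\subseteq C\}$ or $\{T\cap C=\varnothing\}$. Suppose that $z:\cB\to(0,1)$ satisfies $\Pb[B]\leq z(B)\prod_{B'}(1-z(B'))$ for all $B\in\cB$, where $B'$ runs over the events of $\cB$ that conflict with $B$. Then some outcome avoids all events of $\cB$.
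\end{lemma}

In particular, it suffices that each event has probability in $(0,1/4]$ and that the events conflicting with it have total probability at most $1/4$. Indeed, for $z(B)=2\Pb[B]$ each product is then at least $1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Let $t=\lceil 32\log r\rceil$. Since $s\eu^{-s/4}$ decreases for $s\geq4$ and $\log r\leq r/2$, we have
\begin{equation}\label{eq:t}
rt\,\eu^{-t/4}\leq 32r^{-7}\log r\leq 16r^{-6}\leq 1/4 .
\end{equation}
We look for $\cC\subseteq\cH$ with degrees between $1$ and $t-1$. If $d<t$, take $\cC=\cH$. Otherwise, put each edge in $\cC$ independently with probability $p=t/(4d)$.

For each vertex $v$, let $A_v$ be the event that $v$ is uncovered. For each set $T$ of $t$ edges with a common vertex, let $B_T$ be the event that all edges of $T$ are chosen. Then $\Pb[A_v]=(1-p)^d\leq \eu^{-t/4}$ and $\Pb[B_T]=p^t$, and both lie in $(0,1/4]$. The only conflicts are between events $A_v$ and $B_T$ for which $v$ lies in an edge of $T$.

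An event $B_T$ thus conflicts with at most $rt$ events, of total probability at most $rt\,\eu^{-t/4}$. To specify an event $B_T$ conflicting with $A_v$, choose an edge through $v$, a vertex of that edge, and $t-1$ further edges through that vertex. These events have total probability at most
\[
dr\binom{d-1}{t-1}p^t=rt\binom dt p^t\leq rt\Big(\frac{\eu dp}{t}\Big)^t=rt\Big(\frac \eu4\Big)^t\leq rt\,\eu^{-t/4},
\]
where the last step uses $\eu^{5/4}<4$. By \eqref{eq:t} and Lemma~\ref{lemma:local}, some $\cC$ avoids all the events $A_v$ and $B_T$. Its degrees lie between $1$ and $t-1<32\log r$.
\end{proof}

The proof uses nothing about $t$ except that $rt\,\eu^{-t/4}\leq 1/4$. As $r\to\infty$, it therefore gives the bound $(4+o(1))\log r$.

\end{document}
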